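\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Well-Ordered Sets and $\mathbb R$-Factorizability]{Well-Ordered Sets of Rationals\\ and a Non-$\mathbb R$-Factorizable Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of Sipacheva's theorem that the product of two zero-dimensional Boolean
groups, one second countable and the other submetrizable with Lindel\"of finite powers, can fail to be
$\mathbb R$-factorizable. The second countable factor is the group of well-ordered sets of rationals.
Neither dimension theory nor Bernstein sets are used.
\end{abstract}

\maketitle

\begin{definition}[\cite{Tk}]
Call a topological group $G$ \emph{$\mathbb R$-factorizable} if each continuous $f\colon G\to\mathbb R$ can be
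written as $g\circ h$, where $h$ is a continuous homomorphism from $G$ to a second countable topological group
$H$ and $g\colon H\to\mathbb R$ is continuous.
\end{definition}

Tkachenko proved that every Lindel\"of topological group is $\mathbb R$-fac\-tor\-iz\-able (\cite{Tk}; see also
\cite[Theorem~8.1.6]{AT}) and asked whether a product of two $\mathbb R$-factorizable groups must be
$\mathbb R$-factorizable. Negative answers were found independently by Sipacheva~\cite{S1} and
Reznichenko~\cite{R1}. Reznichenko's proof uses an explicit function on a product of Michael-type spaces, but
neither of his factors is second countable. Sipacheva's example does have a second countable factor. It rests on
Przymusi\'nski's product of positive covering dimension (\cite{Prz}; see \cite[Theorem~27.5 and
Example~27.8]{Ch}), on a transfinite construction of multidimensional Bernstein sets, and on theorems about
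dimension and $z$-embeddings. The later treatment in~\cite{S2} and the alternative arguments
in~\cite[Section~4]{R1} also depend on Przymusi\'nski's construction.

Here we obtain Sipacheva's result from a different example, for which the function that does not factor can be
written down. Tkachenko's theorem on Lindel\"of groups is the only result beyond elementary topology that we use
without proof.

Throughout, $\mathbb Q$ carries its usual order, $\mathbb N=\{1,2,\dots\}$, $\omega=\{0,1,\dots\}$, and
$\omega_1$ is the first uncountable ordinal. A group is \emph{Boolean} if each element is its own inverse.
\emph{Zero-dimensional} means having a clopen base, and \emph{submetrizable} means admitting a continuous
injection into a metric space.

\begin{theorem*}[Sipacheva \cite{S1}]
There are Hausdorff Boolean topological groups $G_1$ and $G_2$ such that
\begin{enumerate}
\item[\textup{(i)}]
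both groups are zero-dimensional and $\mathbb R$-factorizable;
\item[\textup{(ii)}]
$G_1$ is submetrizable and all its finite powers are Lindel\"of;
\item[\textup{(iii)}]
$G_2$ has a countable base;
\item[\textup{(iv)}]
the group $G_1\times G_2$ is not $\mathbb R$-factorizable.
\end{enumerate}
\end{theorem*}

As in \cite{S1} and \cite{R1}, the group $G_1$ will consist of the finite subsets of a space $X$ and will retract
onto $X$. We obtain $X$ by Michael's device of isolating points~\cite{M}. Bernstein sets are replaced by
Lemma~\ref{bound}, a form of the classical Luzin--Sierpi\'nski boundedness principle (cf.\
\cite[Section~31.A]{K}). Dimension theory is replaced by Lemma~\ref{nonfact}. These two steps have precursors,
cited here from memory and not needed for the proof: Alster~\cite{Al} used coanalytic sets in examples on
Lindel\"of products, and Tamano~\cite{Ta} showed that Michael's product is not rectangular.

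\medskip

Let $C$ be the set of all subsets of $\mathbb Q$, identified with the compact metrizable group
$\mathbb Z_2^{\mathbb Q}$, so that addition is symmetric difference. Enumerate $\mathbb Q$ without repetitions,
and let $Q_k$ consist of the first $k$ rationals. For $x\in C$ and $k\in\omega$, we call
$$
[x]_k=\{z\in C: z\cap Q_k=x\cap Q_k\}
$$
a \emph{cylinder of level $k$}. The cylinders form a countable clopen base of $C$. The only cylinder of level $0$
is $C$, and each cylinder of level $k$ splits into two of level $k+1$.

Put
$$
G_2=\{x\in C: x\text{ is well ordered}\},\qquad P=C\setminus G_2.
$$
Subsets and finite unions of well-ordered sets of rationals are well ordered, so $G_2$ is a subgroup of $C$. We
give it the subspace topology.

Every countable ordinal embeds in $\mathbb Q$. Let $Y\subset G_2$ consist of all finite subsets of $\mathbb Q$
and of one set of order type $\alpha$ for each infinite $\alpha<\omega_1$. Let $X$ be the set $P\cup Y$ with the
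topology whose base consists of the traces of cylinders and the singletons $\{y\}$, $y\in Y$. Thus the points of
$Y$ are isolated, while the points of $P$ keep the neighborhoods inherited from~$C$.

\begin{lemma}
\label{bound}
If $n\in\mathbb N$ and $U$ is an open subset of $C^n$ containing $P^n$, then $(X\setminus E)^n\subset U$ for some
countable $E\subset Y$.
\end{lemma}

\begin{proof}
For $z\in C$ and $b\in\mathbb Q\cup\{\infty\}$, let $\rho(z,b)$ be the order type of $z\cap(-\infty,b)$ if this
set is well ordered, and $\omega_1$ otherwise. For $\alpha<\omega_1$,
$$
\rho(z,b)>\alpha\quad\Longrightarrow\quad \rho(z,a)\ge\alpha\ \text{ for some $a\in z$ with $a<b$}.
\eqno(*)
$$
Indeed, take for $a$ the element of $z\cap(-\infty,b)$ in position $\alpha$ if this set is well ordered, and the
first term of an infinite strictly decreasing sequence in it otherwise.

Given $t\in(\mathbb Q\cup\{\infty\})^n$, call a set $A\subset C^n$ \emph{$t$-large} if, for every
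$\alpha<\omega_1$, some $x\in A$ satisfies $\rho(x_i,t_i)\ge\alpha$ for all $i\le n$. Suppose that $A$ is
$t$-large. For each $\alpha<\omega_1$, applying $(*)$ to a witness for $\alpha+1$ gives $x^\alpha\in A$ and
$s^\alpha\in\mathbb Q^n$ such that
$$
s^\alpha_i\in x^\alpha_i,\qquad s^\alpha_i<t_i,\qquad \rho(x^\alpha_i,s^\alpha_i)\ge\alpha\qquad (i\le n).
$$
Since $\mathbb Q^n$ is countable, one tuple $s$ occurs as $s^\alpha$ for uncountably many $\alpha$. Then $s_i<t_i$
for all $i$, and the relatively closed subset $\{x\in A: s_i\in x_i\text{ for all }i\}$ of $A$ is $s$-large.

If $C^n\setminus U$ were $(\infty,\dots,\infty)$-large, iterating this step would give a decreasing sequence of
nonempty compact subsets of $C^n\setminus U$. Every coordinate of a point in their intersection would contain an
infinite strictly decreasing sequence of rationals. Such a point lies in $P^n\subset U$, a contradiction.

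Hence there is an $\alpha<\omega_1$ such that each point of $C^n\setminus U$ has a well-ordered coordinate of type
less than $\alpha$. Let $E$ consist of the countably many members of $Y$ of type less than~$\alpha$.
\end{proof}

The Lindel\"of property now follows by the usual induction, as in \cite[Lemma~3]{S1}.

\begin{lemma}
\label{lind}
Every finite power of $X$ is Lindel\"of.
\end{lemma}

\begin{proof}
The space $X^0$ is a point. Assume that $X^{n-1}$ is Lindel\"of, and let $\gamma$ be an open cover of $X^n$.
Consider the products of $n$ cylinders whose traces on $X^n$ lie in members of $\gamma$. There are countably many
of them, and their union $U$ contains $P^n$. So countably many members of $\gamma$ cover $X^n\cap U$. By
Lemma~\ref{bound}, the rest of $X^n$ is covered by countably many sets $\{x\in X^n: x_i=y\}$, where $i\le n$ and
$y\in E$. Each of these is homeomorphic to $X^{n-1}$, and hence is covered by countably many members of~$\gamma$.
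\end{proof}

\begin{lemma}
\label{nonfact}
Let $G$ be a topological group, and let $j\colon X\to G$ and $r\colon G\to X$ be continuous maps with
$r\circ j=\mathrm{id}_X$. Then $G\times G_2$ is not $\mathbb R$-factorizable.
\end{lemma}

\begin{proof}
List the finite subsets of $\mathbb Q$ without repetitions as $d_0,d_1,\dots$. The sets
$$
W_k=\{d_k\}\times([d_k]_k\cap G_2),\qquad k\in\omega,
$$
are clopen in $X\times G_2$. To see that they form a locally finite family, take $(x,z)\in X\times G_2$. If
$x\in Y$, the neighborhood $\{x\}\times G_2$ meets at most one $W_k$. If $x\in P$, then $x\ne z$, so
$[x]_m\ne[z]_m$ for some $m$, and $[x]_m\times[z]_m$ misses every $W_k$ with $k\ge m$.

Thus $\bigcup_k W_k$ is clopen. Let $\chi$ be its characteristic function, and define a continuous function on
$G\times G_2$ by $f(a,z)=\chi(r(a),z)$. For $y\in Y$,
$$
f(j(y),y)=\begin{cases}
1&\text{if $y$ is finite},\\
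0&\text{if $y$ is infinite}.
\end{cases}
\eqno(**)
$$

Suppose that $f=g\circ h$, where $h\colon G\times G_2\to H$ is a continuous homomorphism to a second countable
group and $g$ is continuous. Fix a metric generating the topology of $H$ (a pseudometric, if $H$ is not
Hausdorff). Define a continuous map $\varphi\colon X\to H$ by $\varphi(x)=h(j(x),\varnothing)$. For
$m\in\mathbb N$, let $U_m$ be the union of all cylinders $V$ with $\operatorname{diam}\varphi(V\cap X)<1/m$. The
continuity of $\varphi$ gives $P\subset U_m$. By Lemma~\ref{bound} with $n=1$, each $U_m$ omits only countably
many points of $Y$. Since $Y$ has uncountably many infinite members, one of them, say $y$, belongs to every~$U_m$.

The finite sets $y_k=y\cap Q_k$ lie in $Y$ and converge to $y$ in $G_2$. As $y\in\bigcap_m U_m$, we also have
$\varphi(y_k)\to\varphi(y)$. Writing $e$ for the identity of $G$, we obtain
$$
h(j(y_k),y_k)=\varphi(y_k)\,h(e,y_k)\longrightarrow\varphi(y)\,h(e,y)=h(j(y),y).
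$$
Applying $g$ gives $f(j(y_k),y_k)\to f(j(y),y)$, contrary to~$(**)$.
\end{proof}

It remains to find a suitable group $G$. Let $G_1$ be the Boolean group of finite subsets of $X$, with symmetric
difference written as $+$. Give $G_1$ the group topology in which the finite intersections of the subgroups
$$
H_y=\{F\in G_1: |F\cap[y]_k|\text{ is even for all }k\in\omega\},\qquad y\in Y,
$$
form a neighborhood base at zero. Every cylinder $V$ equals $[y]_k$ for some $k$ and some finite $y$. Therefore
the homomorphism
$$
p_V\colon G_1\to\mathbb Z_2,\qquad p_V(F)=|F\cap V|\bmod 2,
$$
vanishes on some $H_y$ and is continuous.

The retraction in the next lemma goes back to Gartside, Reznichenko, and Sipacheva~\cite{GRS}; see also
\cite{R2} and \cite[Lemma~5]{S1}. We describe it as the choice of the odd half of a cylinder at each level, which
makes its continuity immediate.

\begin{lemma}
\label{retr}
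The map $j\colon X\to G_1$, $j(x)=\{x\}$, is continuous, and there is a continuous $r\colon G_1\to X$ with
$r\circ j=\mathrm{id}_X$.
\end{lemma}

\begin{proof}
The continuity of $j$ needs checking only at points $x\in P$. Given $y\in Y$, choose $m$ with $y\notin[x]_m$. Each
$[y]_k$ either contains $[x]_m$ or is disjoint from it. Hence $j(X\cap[x]_m)\subset j(x)+H_y$, as required.

The set $O=p_C^{-1}(1)$ of all $F\in G_1$ of odd cardinality is clopen. Let $r$ be constant outside $O$, and take
$F\in O$. If a cylinder contains an odd number of points of $F$, then exactly one of its two halves does.
Starting from $C$ and always passing to that half, we find a unique point $r(F)\in C$ such that
$$
|F\cap[r(F)]_k|\ \text{ is odd for all }k\in\omega.
$$
This point is in the closure in $C$ of the finite set $F$, so $r(F)\in F\subset X$. In particular,
$r\circ j=\mathrm{id}_X$. For $x\in X$, $k\in\omega$, and $y\in Y$, the construction gives
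\begin{align*}
\{F\in O: r(F)\in[x]_k\}&=\bigcap_{i=0}^k p_{[x]_i}^{-1}(1),\\
\{F\in O: r(F)=y\}&=j(y)+H_y.
\end{align*}
These sets are open, so $r$ is continuous.
\end{proof}

\begin{proof}[Proof of the theorem]
As a subgroup of $C$, the group $G_2$ is Boolean, Hausdorff, zero-dimensional, and second countable.

The Boolean group $G_1$ is zero-dimensional, since it has a base of cosets of open subgroups. If $F\in G_1$ is
nonempty, some cylinder contains exactly one point of $F$. So the countably many homomorphisms $p_V$ define a
continuous injection of $G_1$ into $\mathbb Z_2^\omega$, and $G_1$ is Hausdorff and submetrizable.

Next, $G_1$ is the union over $m\in\omega$ of the images of the continuous maps
$$
X^m\to G_1,\qquad (x_1,\dots,x_m)\mapsto j(x_1)+\dots+j(x_m).
$$
Thus each $G_1^n$ is a countable union of continuous images of finite powers of $X$, and is Lindel\"of by
Lemma~\ref{lind}.

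By Tkachenko's theorem, the Lindel\"of groups $G_1$ and $G_2$ are $\mathbb R$-factorizable. By
Lemmas~\ref{nonfact} and~\ref{retr}, their product is not.
\end{proof}

\begin{remark*}
This group $G_1$ has the least possible weight, namely $\omega_1$. Indeed, it has a base at zero of at most
$|Y|=\omega_1$ open subgroups, and each of them has countable index because $G_1$ is Lindel\"of. Countable weight
is impossible, since $G_1\times G_2$ would then be second countable and hence $\mathbb R$-factorizable.
\end{remark*}

\end{document}
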